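\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Lev}{\mathcal L}
\newcommand{\Hol}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Non compact boundaries via Hartogs' theorem]
{Non compact boundaries of complex analytic varieties via Hartogs' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Della Sala and Saracco on maximally
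complex submanifolds of the boundary of an unbounded pseudoconvex domain.
The strip provided by Lewy's theorem is presented as a branched covering, and
its equations are continued by Hartogs' theorem for functions. The argument is
the same in all dimensions. It assumes neither the Harvey--Lawson theorem nor
any extension theorem for analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{boundary problem} asks which real submanifolds $M$ of dimension
$2m+1$ in a complex manifold bound a complex variety of dimension $m+1$.
For compact curves in $\C^n$ the answer goes back to Wermer \cite{W}. For
$m\ge1$, Harvey and Lawson \cite{HL} showed that a compact oriented
$M\subset\C^n$ bounds a holomorphic chain exactly when it is maximally complex.
There are versions of their theorem in the complement of a polynomially convex
compact set \cite[\S19]{Ch} and in concave open subsets of $\CP^n$ \cite{DH}.

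Della Sala and Saracco \cite{DS} solved the problem for closed, possibly non
compact, submanifolds of the boundary of an unbounded pseudoconvex domain.
They control $M$ at infinity by a condition which originates in work of
Lupacciolu:
\begin{itemize}
\item[$(\star)$] the closure of $M$ in $\CP^n$ misses some algebraic
hypersurface.
\end{itemize}
Their proof cuts $M$ into compact slices and fills each slice by the
Harvey--Lawson theorem. Bochner--Martinelli integrals and their jump formulas
then show that the fillings vary holomorphically. The case $m=1$ needs a
separate argument, and a Veronese embedding leads from convex to pseudoconvex
domains. The method is developed further in \cite{DS2}. For strongly convex
domains and $m\ge2$, Mongodi and Saracco \cite{MS} shortened it: they still
fill the slices by the Harvey--Lawson theorem, but assemble them by King's
theorem on positive closed currents.

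The purpose of this note is to prove the theorem of \cite{DS} from extension
theorems for \emph{functions} alone. For a subvariety $W$ of a domain $\Om$ we
write $bW=\ol W\cap b\Om$.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$, $n\ge3$, be an unbounded domain with smooth boundary,
and let $M\subset b\Om$ be a closed, maximally complex submanifold of real
dimension $2m+1$, $m\ge1$. Suppose that
\begin{enumerate}
\item[(i)] the Levi form of $b\Om$ is positive semidefinite everywhere, and has
at least $n-m$ positive eigenvalues along $M$;
\item[(ii)] condition $(\star)$ holds.
\end{enumerate}
Then $M=bW$ for a subvariety $W$ of $\Om$ of pure dimension $m+1$, such that
$\Sing W$ is discrete and $\ol W\setminus\Sing W$ is a smooth manifold with
boundary $M$.

Among the subvarieties of $\Om$ of pure dimension $m+1$ with boundary $M$, the
variety $W$ is the only one having no irreducible component closed in $\C^n$.
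Every other one is obtained by adding such components to $W$.
\end{theorem}

In \cite{DS} uniqueness is stated without mention of components closed in
$\C^n$, that is, components with empty boundary. They must be excluded:
Example~\ref{example} shows that they can occur under (i) and (ii). They cannot
occur if $\Om$ itself satisfies $(\star)$.

As in \cite{DS}, we begin by attaching to $M$ a thin complex strip
$A\subset\Om$ (Section~\ref{sec:local}). Condition $(\star)$ gives a polynomial
$P$ which tends to infinity along $A$ and satisfies $|P|>1$ there. For each
$c\in\C$, a counting argument (Lemma~\ref{separation}) produces a holomorphic
map $f:\Om\to\C^m$ such that $(P,f)$ makes a part of $A$ a finite branched
covering of the product of a disc around $c$ with a spherical shell. Hartogs'
theorem, applied to the symmetric functions of this covering, shows that the
set of values of $P$ over which $A$ can be filled in is closed as well as
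open. This set contains the unit disc, over which $A$ is empty, so it is all
of $\C$ (Section~\ref{sec:global}).

Several of these ideas are classical. Proposition~\ref{global} is a
continuation theorem of Rothstein's type \cite{R}. The use of symmetric
functions and of Bishop's special analytic polyhedra \cite{Bi} for such theorems
is well known; see \cite[Chapter~VII]{GR} and \cite{Siu}.
Lemma~\ref{separation} is a substitute for Bishop's construction and, like it,
uses high powers of holomorphic functions. For compact $M$, the approach
through a strip and Rothstein's theory was taken by Baracco \cite{Ba}.
Continuation in the slicing parameter appears in the case $m=1$ of \cite{DS}.
What we add is the observation that these ideas suffice in the non compact
problem, together with short direct proofs of each step. The only results
assumed are those listed in Section~\ref{sec:def}, and Sard's theorem.

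\section{Definitions and Notations}\label{sec:def}

Smooth means $C^\infty$, and closures are taken in $\C^n$ unless we say
otherwise. The empty set is allowed as an analytic set of any pure dimension.
For a real submanifold $N$ we put $H_pN=T_pN\cap iT_pN$, and we identify this
space with the space of tangent $(1,0)$-vectors. A manifold $M$ of dimension
$2m+1$ is \emph{maximally complex} if $\dim_\C H_pM=m$ for all $p$. A smooth
function on $M$ is \emph{CR} if its differential is complex linear on each
$H_pM$.

The Levi form of a real function $r$ is
$\Lev_pr(\xi)=\sum r_{j\bar k}(p)\xi_j\ol\xi_k$. If $r$ vanishes on $N$ and $X$
is a $(1,0)$-field tangent to $N$, then $\partial r(X)=\partial r(\ol X)=0$, and
Cartan's formula for $d(\partial r)$ gives
\begin{equation}\label{bracket}
\Lev r(X)=\partial r([X,\ol X])\qquad\text{on }N.
\end{equation}

We use the following textbook results.

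\medskip\noindent
\textbf{(A) Lewy's theorem} (\cite{Le}, \cite[Theorem 2.6.13]{Ho}; for
smoothness up to the boundary see \cite[\S7.5]{BER}).
Let $s$ be a smooth real function near $0\in\C^{m+1}$ with $s(0)=0$ and
$ds_0\ne0$. Suppose $\Lev_0s(\xi)>0$ for some $\xi$ with
$\partial s_0(\xi)=0$. Then every smooth CR function on $\{s=0\}$ extends,
near $0$, to a function smooth on $\{s\le0\}$ and holomorphic on $\{s<0\}$.

\medskip\noindent
\textbf{(B) Holomorphic convexity} (\cite[\S2.6 and Theorem 4.3.4]{Ho}).
A domain with smooth boundary and positive semidefinite Levi form is
pseudoconvex. A pseudoconvex domain $\Om$ has a smooth strictly
plurisubharmonic exhaustion function $\varphi$. The compact sets
$K_a=\{\varphi\le a\}$ are $\Hol(\Om)$-convex: for each $x\in\Om\setminus K_a$
there is $h\in\Hol(\Om)$ with $|h|<1$ on $K_a$ and $|h(x)|>1$.

\medskip\noindent
\textbf{(C) Hartogs' theorem.}
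For $m\ge1$ and open discs $D'\subset D\subset\C$, every holomorphic function
on the domain
\begin{equation}\label{figure}
H=\bigl(D\times\{1<|y|<2\}\bigr)\cup\bigl(D'\times\{|y|<2\}\bigr)
\subset\C\times\C^m
\end{equation}
extends holomorphically to $\widehat H=D\times\{|y|<2\}$, with the same
supremum norm.

\medskip\noindent
\textbf{(D) Basic properties of analytic sets} (\cite[Chapter~1]{Ch},
\cite{GR}). The common zero set of any family of holomorphic functions is
analytic. Each equation lowers the dimension at a point by at most one. An
irreducible analytic set lies in every analytic set that contains a nonempty
open part of it (\emph{identity principle}). A plurisubharmonic function that
attains its maximum on an irreducible analytic set is constant on it
(\emph{maximum principle}). In particular, a strictly plurisubharmonic function
has no maximum at a point of positive dimension, and compact analytic sets are
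finite.

Finally, let $B$ be an analytic set of pure dimension $k$ in an open subset of
$\C^n$, and let $F$ be a proper holomorphic map from $B$ to a domain
$H\subset\C^k$. Then $F$ is a \emph{branched covering}: there is $d\ge0$ such
that each fibre has $d$ points, counted with positive multiplicities, and for
$h$ holomorphic near $B$ the coefficients of the polynomial
\begin{equation}\label{Qh}
Q_h(\eta,t)=\prod_{x\in B,\ F(x)=\eta}\bigl(t-h(x)\bigr)
\end{equation}
are holomorphic functions of $\eta\in H$.

\section{The Local and Semi Global Results}\label{sec:local}

In this section $\Om$ and $M$ are as in Theorem~\ref{main}, but $(\star)$ is not
needed. The first lemma follows the construction of \cite[Section~3]{DS}.
Formula \eqref{bracket} gives both the transversality of the extension and the
side on which it lies.

\begin{lemma}\label{existence}
Each $p\in M$ has a neighborhood $U_p$ such that $\Om\cap U_p$ contains a closed
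complex submanifold $A_p$ of dimension $m+1$ whose closure in $U_p$ is
$A_p\cup(M\cap U_p)$, a smooth manifold with boundary $M\cap U_p$.
\end{lemma}

\begin{proof}
Let $p=0$, and let $r$ be a local defining function, with $r<0$ on $\Om$.
By (i), $\Lev_0r$ is positive definite on a subspace $\Pi\subset H_0(b\Om)$ of
dimension $n-m$. After a small perturbation, $\Pi$ is transverse to $H_0M$ in
the $(n-1)$-dimensional space $H_0(b\Om)$. Then $\Pi\cap H_0M$ is a line
$\C\xi$. Extend $\xi$ to a $(1,0)$-field $X$ tangent to $M$. By \eqref{bracket},
\[
\partial r_0([X,\ol X]_0)=\Lev_0r(\xi)>0 .
\]
Hence $\partial r_0$ does not vanish on the $(m+1)$-dimensional complex space
$T=T_0M+iT_0M$, and $T\cap H_0(b\Om)=H_0M$. Writing $\Pi=\C\xi\oplus N$, we get
$\C^n=T\oplus N$. Denote points by $(z,w)$ accordingly, and put $\pi(z,w)=z$.

Near $0$, the map $\pi$ sends $M$ diffeomorphically onto a real hypersurface
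$M'\subset T$, and each $H_xM$ isomorphically onto $H_{\pi(x)}M'$. So $M$ is the
graph of a CR map $g:M'\to N$ with $dg_0=0$. Choose a defining function $s$ of
$M'$ with $ds_0=dr_0|_T$. Since $\pi$ is the identity on $T_0M$, formula
\eqref{bracket} for $\pi_*X$ gives
\[
\Lev_0s(\xi)=\partial r_0([X,\ol X]_0)>0 .
\]
By (A), $g$ extends near $0$ to a map $G$, smooth on $\{s\le0\}$ and holomorphic
on $\{s<0\}$. The differential $dG_0$ is complex linear and vanishes on $T_0M'$,
so it is zero. Thus $r(z,G(z))$ vanishes on $M'$ and has differential $ds_0$ at
$0$. It therefore equals $\lambda(z)s(z)$, with $\lambda$ smooth and
$\lambda(0)=1$. Consequently the graph of $G$ over $\{s<0\}$ lies in $\Om$ near
$0$, and we take it as $A_p$.
\end{proof}

The next lemma serves both to glue the manifolds $A_p$ and to prove uniqueness
in Theorem~\ref{main}.

\begin{lemma}\label{uniqueness}
Let $U$ be a neighborhood of $p\in M$, and let $Y$ be an analytic subset of
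$\Om\cap U$ of pure dimension $m+1$ with $p\in\ol Y\cap b\Om\cap U\subset M$.
Then $Y=A_p$ near $p$.
\end{lemma}

\begin{proof}
Keep the previous notation. Choose linear coordinates
$z=(z_0,z_1,z')\in\C\times\C\times\C^{m-1}$ on $T$ with $z_0=2\partial r_0$ and
$\xi=\partial/\partial z_1$, so that $\Pi=\{z_0=0,\ z'=0\}$. Replacing $s$ by
$s+\kappa s^2$ with $\kappa$ large, we may assume that near $0$ the function $s$
is strictly plurisubharmonic in $(z_0,z_1)$. Taylor's formula reads
\[
r(x)=\operatorname{Re}q(x)+\Lev_0r(x)+o(|x|^2),
\]
where $q=z_0+O(|x|^2)$ is a holomorphic polynomial. The zero set of
$\Phi=(q,z'):\C^n\to\C^m$ is smooth at $0$ with tangent space $\Pi$, so $r>0$ on
it in a punctured neighborhood of $0$. Hence, for a small ball $\mathbb B$
centered at $0$, the map $\Phi$ has no zero on $b\mathbb B\cap\ol\Om$.

Let $x\in Y$ be so close to $0$ that $\Phi$ omits the value $\Phi(x)$ on
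$b\mathbb B\cap\ol\Om$. Let $S$ be an irreducible component through $x$ of
$Y\cap\mathbb B\cap\{\Phi=\Phi(x)\}$. Then $\dim S\ge1$ and
$\ol S\setminus S\subset M$. Since $z'$ is constant on $S$, the function $s(z)$
is plurisubharmonic on $S$, and it vanishes on $\ol S\setminus S$. By the
maximum principle, either $s<0$ on $S$ or $s\equiv0$ on $S$. In the second case
$z$ is constant on $S$, by strict plurisubharmonicity. In both cases $w-G(z)$ is
holomorphic on $S$, continuous on $\ol S$ and zero on $\ol S\setminus S$. So it
vanishes on $S$, and $x\in A_p$.

Thus $Y\subset A_p$ near $p$. Now $p$ has arbitrarily small neighborhoods in
which $A_p$ is connected. In these, $Y$ is a nonempty analytic subset of $A_p$
of full dimension, hence all of it.
\end{proof}

\begin{corollary}[The strip]\label{strip}
Let $\Theta$ be an open neighborhood of $M$. There are an open set
$I\supset b\Om$ and a closed complex submanifold $A\subset\Theta$ of $\Om\cap I$,
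of dimension $m+1$, which equals $A_p$ near each $p\in M$ and is empty near each
point of $b\Om\setminus M$.
\end{corollary}

\begin{proof}
For $p\in M$ take $U_p\subset\Theta$. For $p\in b\Om\setminus M$ take a
neighborhood $U_p$ disjoint from $M$, and put $A_p=\emptyset$. By
Lemma~\ref{uniqueness}, $A_p$ and $A_x$ have the same germ at every
$x\in b\Om\cap U_p$. Cover $b\Om$ by a locally finite family of open sets
$V_j\Subset U_{p_j}$. Let $I$ be the set of points $x\in\bigcup V_j$ at which the
germs of all the $A_{p_j}$ with $x\in\ol V_j$ agree. It contains $b\Om$, and it
is open by local finiteness. The set $A=I\cap\bigcup_j(A_{p_j}\cap V_j)$
coincides with $A_{p_j}$ on $I\cap V_j$, so it has the required properties.
\end{proof}

\section{The Global Result}\label{sec:global}

In this section $\Om$ is any pseudoconvex domain, and $\varphi$ and $K_a$ are as
in (B). In the application, the set $E$ below will be the inner edge of the
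strip.

\begin{proposition}\label{global}
Let $E$ be a closed subset of $\Om$, and let $A$ be a closed complex submanifold
of $\Om\setminus E$ of dimension $m+1\ge2$. Suppose that $P\in\Hol(\Om)$
satisfies the following conditions:
\begin{enumerate}
\item[(a)] $P:E\to\C$ is proper;
\item[(b)] $|P|\ge1$ on $A$;
\item[(c)] the critical points of $P|_A$ are isolated.
\end{enumerate}
Then there is a subvariety $W$ of $\Om$ of pure dimension $m+1$ such that
$|P|\ge1$ on $W$ and, for every $R$, the sets $W\cap\{|P|\le R\}$ and
$A\cap\{|P|\le R\}$ coincide outside a compact subset of $\Om$.
\end{proposition}

For an open set $D\subset\C$ put $\Om_D=\{x\in\Om:P(x)\in D\}$. A \emph{filling
over $D$} is an analytic subset of $\Om_D$ of pure dimension $m+1$ which
coincides with $A\cap\Om_D$ outside some $K_b$. We need three lemmas.

\begin{lemma}\label{comparison}
Let $Y_1,Y_2$ be analytic sets of pure dimension $m+1$ in an open set
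$U\subset\Om_D\setminus K_a$. Suppose that they coincide outside a set
$L\subset U\cap K_b$ which is closed in $\Om_D\setminus K_a$. Then $Y_1=Y_2$.
\end{lemma}

\begin{proof}
Suppose that an irreducible component $Y$ of one set is not contained in the
other. By the identity principle $Y\subset L$, so $Y$ is closed in
$\Om_D\setminus K_a$ and lies in $K_b$. Fix $x\in Y$. The fibre
$Y\cap\{P=P(x)\}$ has dimension at least $m\ge1$ at each point, and its part
where $\varphi\ge\varphi(x)$ is compact. So $\varphi$ attains a maximum on this
fibre, contrary to (D).
\end{proof}

Taking $U=\Om_D\setminus K_a$ and $L=U\cap K_b$, we obtain two consequences; for
the first, choose $a<\min\varphi$.
\begin{itemize}
\item[(F1)] Fillings over $D_1$ and $D_2$ agree over $D_1\cap D_2$.
\item[(F2)] If $E\cap\Om_D\subset K_a$, then a filling over $D$ coincides with
$A$ on $\Om_D\setminus K_a$.
\end{itemize}

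\begin{lemma}\label{separation}
Let $\Gamma\subset\Om\setminus K_a$ be a compact smooth manifold of real
dimension $2m-1$. There is a holomorphic map $f:\Om\to\C^m$ with $|f|<1$ on
$K_a$ and $|f|>2$ on $\Gamma$.
\end{lemma}

\begin{proof}
By (B) and compactness there are $g_1,\dots,g_N\in\Hol(\Om)$ with $|g_j|\le1/2$
on $K_a$ and $\max_j|g_j|\ge2$ on $\Gamma$. For a large integer $k$ put
\[
v=(g_1^k,\dots,g_N^k),\qquad \eps=k^{-2m}.
\]
Below, $C$ denotes constants independent of $k$. On $\Gamma$ we have
$|dv|\le Ck|v|$, so the differential of $u=v/|v|$ is bounded by $Ck$. For small
$\delta$, the manifold $\Gamma$ is covered by $C\delta^{1-2m}$ geodesic balls of
radius $\delta$. Hence there are at most $C(k/\eps)^{2m-1}$ unit vectors
$u_i\in\C^N$ such that each point of $u(\Gamma)$ is within $\eps$ of one of them.

Give the set of linear maps $\Lambda:\C^N\to\C^m$ of operator norm at most $1$
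its normalized Lebesgue measure. For each $i$, the maps with
$|\Lambda u_i|\le2\eps$ form a set of measure at most $C\eps^{2m}$. Indeed, by
unitary invariance we may take $u_i=(1,0,\dots,0)$, and the condition then
confines the first column of $\Lambda$ to a ball of radius $2\eps$ in $\C^m$.
The union of these sets has measure at most
\[
C(k/\eps)^{2m-1}\eps^{2m}=C/k<1 .
\]
Any $\Lambda$ outside the union satisfies $|\Lambda u|>\eps$ on $\Gamma$. For
$f=\Lambda v$ we get $|f|\ge k^{-2m}2^k>2$ on $\Gamma$ and
$|f|\le\sqrt N\,2^{-k}<1$ on $K_a$.
\end{proof}

\begin{lemma}\label{continuation}
Every $c\in\C$ is the center of a disc $D$ with the following property: if there
is a filling over some disc $D'\subset D$, then there is a filling over $D$.
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of $D$.}
By (a), there is $a$ with $E\cap\{|P-c|\le1\}\subset K_a$. For $b>a$ the set
$A\cap\{|P-c|\le1,\ \varphi=b\}$ is then compact. By (c), $A\cap\{P=c\}$ is a
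complex manifold of dimension $m$ away from countably many points. So Sard's
theorem gives $b>a$ for which $\Gamma=A\cap\{P=c,\ \varphi=b\}$ is a compact
smooth manifold of dimension $2m-1$, possibly empty. Let $f$ be given by
Lemma~\ref{separation}. By compactness there is a disc $D$, centered at $c$ and
of radius less than $1$, such that
\begin{equation}\label{wall}
|f|>2\quad\text{on }A\cap\Om_D\cap\{\varphi=b\}.
\end{equation}

\emph{Step 2. The covering.}
Let $W'$ be a filling over a disc $D'\subset D$. By (F2), it coincides with $A$
on $\Om_{D'}\setminus K_a$. With $H$ and $\widehat H$ as in (C), put
\[
F=(P,f),\qquad V=F^{-1}(\widehat H),\qquad
B=\bigl((A\setminus K_a)\cup W'\bigr)\cap K_b\cap F^{-1}(H).
\]
The preimage of $D\times\{1<|y|<2\}$ misses $K_a$, and there $B$ equals
$A\cap K_b$. On the preimage of $D'\times\{|y|<2\}$, it equals $W'\cap K_b$.
By \eqref{wall}, $B$ does not meet $\{\varphi=b\}$. Hence $B$ is an analytic
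subset of $F^{-1}(H)$ of pure dimension $m+1$. For the same reason,
\[
A^*=A\cap K_b\cap(V\setminus K_a)
\]
is an analytic subset of $V\setminus K_a$ of pure dimension $m+1$.

Since $B\subset K_b$, the map $F:B\to H$ is proper. So it is a branched covering
of some degree $d\ge0$.

\emph{Step 3. Continuation of the equations.}
For $h\in\Hol(\Om)$, extend the coefficients of the monic polynomial \eqref{Qh}
to $\widehat H$ by (C), and consider the analytic set
\[
Z=\{x\in V:\ Q_h(F(x),h(x))=0\ \text{ for all }h\in\Hol(\Om)\}.
\]
Three choices of $h$ give three properties of $Z$.
\begin{itemize}
\item $\dim Z\le m+1$. Taking the coordinate functions as $h$ shows that $F$ has
finite fibres on $Z$.
\item $Z\cap F^{-1}(H)=B$. Clearly $B\subset Z$. If $x\in F^{-1}(H)\setminus B$,
take $h$ vanishing at $x$ but at no point of the finite set
$B\cap F^{-1}(F(x))$.
\item $Z\subset K_b$. If $|h|\le1$ on $K_b$, the coefficients of $Q_h$ are
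bounded by $2^d$ on $H$, hence on $\widehat H$, so $|h|\le1+2^d$ on $Z$. Applied
to the powers of $h$, this gives $|h|\le1$ on $Z$. Now use (B).
\end{itemize}
Discard the irreducible components of $Z$ of dimension less than $m+1$. The three
properties persist, because $B$ has pure dimension $m+1$.

\emph{Step 4. The filling.}
The analytic subsets $Z\setminus K_a$ and $A^*$ of $V\setminus K_a$ both lie in
$K_b$, and they coincide where $|f|>1$. Lemma~\ref{comparison}, with
$L=(\Om_D\setminus K_a)\cap K_b\cap\{|f|\le1\}$, gives $Z\setminus K_a=A^*$.
Therefore the set
\[
Z\cup\bigl((A\cap\Om_D)\setminus K_a\bigr)
\]
coincides with $A$ on $\Om_D\setminus K_a$ and with $Z$ on $V\cap\{\varphi<b\}$.
These two open sets cover $\Om_D$, since $|f|<1$ on $K_a$. So we have a filling
over $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
Let $\mathcal D\subset\C$ be the union of all open discs over which a filling
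exists. By (b), the empty set is a filling over the unit disc, so
$\mathcal D\ne\emptyset$. If $c\in\ol{\mathcal D}$, the disc $D$ of
Lemma~\ref{continuation} contains a disc over which a filling exists, and hence
$c\in\mathcal D$. Thus $\mathcal D=\C$. By (F1) the fillings glue to a subvariety
$W$ of $\Om$, which is empty over the unit disc. The last assertion holds because
finitely many of the discs cover $\{c:|c|\le R\}$.
\end{proof}

\section{The Boundary Problem in Pseudoconvex Domains}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. Existence.}
Let $\widetilde P$ be a homogeneous equation, of degree $e\ge1$, of the
hypersurface in $(\star)$. The function $|\widetilde P(\zeta)|/|\zeta|^e$ has a
positive lower bound on the closure of $M$ in $\CP^n$. So a constant multiple
$P_0$ of $\widetilde P(1,x)$ satisfies
\[
M\subset\Theta=\{x\in\C^n:\ |P_0(x)|>2(1+|x|)\}.
\]
Take $I$ and $A\subset\Theta$ from Corollary~\ref{strip}, and put
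$E=\ol A\setminus I$. This set is closed in $\C^n$, and it lies in $\Om$ because
$I\supset b\Om$. Moreover $A$ is closed in $\Om\setminus E$.

For almost every linear form $\ell=\sum\ell_jx_j$, the critical points of
$(P_0+\ell)|_A$ are nondegenerate, hence isolated. Indeed, on a part of $A$
where, say, $x_1,\dots,x_{m+1}$ are coordinates, it suffices that
$-(\ell_1,\dots,\ell_{m+1})$ be a regular value of the gradient of
$P_0+\sum_{j>m+1}\ell_jx_j$. Countably many such parts cover $A$, so the theorems
of Sard and Fubini apply. Fix such an $\ell$ of norm at most $1$, and put
$P=P_0+\ell$. Then
\begin{equation}\label{growth}
|P(x)|\ge1+|x|\quad\text{on }\ol A .
\end{equation}
Thus (a), (b) and (c) hold, and Proposition~\ref{global} gives a subvariety $W$
of $\Om$.

Since $P$ is locally bounded in $\C^n$, we have $W=A$ near every point of $b\Om$.
Hence $bW=M$, the set $\Sing W$ has no limit point on $b\Om$, and
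$\ol W\setminus\Sing W$ is a smooth manifold with boundary $M$.

\emph{Step 2. Singularities.}
We claim that $W$ contains no closed irreducible subvariety $Y$ of $\C^n$ of
positive dimension (compare \cite[Section~4]{MS}). By \eqref{growth} and
Proposition~\ref{global}, the sets $W\cap\{|P|\le R\}$ are bounded and $|P|\ge1$
on $W$. So $1/P$ would be holomorphic on $Y$ and would attain its maximum
modulus there. Then $P$ would be constant on $Y$, and $Y$ would be compact, which
is impossible.

By the claim, no irreducible component of $W$ is closed in $\C^n$. The claim
also shows that $\Sing W$ is discrete, since by Step~1 it is a closed analytic
subset of $\C^n$.

\emph{Step 3. Uniqueness.}
Let $W_1$ be a subvariety of $\Om$ of pure dimension $m+1$ with $bW_1=M$. By
Lemma~\ref{uniqueness}, $W_1=W$ in an open neighborhood $U$ of $b\Om$. Every
irreducible component of $W$ meets $U$ by Step~2, and so lies in $W_1$ by the
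identity principle. By the same principle, a component of $W_1$ not contained in
$W$ misses $U$, and is therefore closed in $\C^n$.
\end{proof}

\begin{remark}
If $\Om$ itself satisfies $(\star)$, the argument of Step~2 shows that $\Om$
contains no closed subvariety of $\C^n$ of positive dimension. Then $W$ is unique
without any proviso. Note also that the proof of Theorem~\ref{main} uses
$(\star)$ only to find an entire function $P_0$ with $|P_0|>2(1+|x|)$ on $M$.
This function need not be a polynomial.
\end{remark}

\begin{example}\label{example}
In $\C^3$ put $\psi=(\operatorname{Im}x_1)^2+|x_2|^2-\operatorname{Re}x_1$ and
\[
\Om=\{|x_3|^2e^{\psi}<1\},\qquad M=\{x_3=1,\ \psi=0\}.
\]
The boundary $b\Om=\{\log|x_3|^2+\psi=0\}$ is smooth, connected and strongly
pseudoconvex, because $\psi$ is strictly plurisubharmonic in $(x_1,x_2)$. The
manifold $M\subset b\Om$ is a closed, connected, non compact real hypersurface of
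a complex plane, so it is maximally complex with $m=1$. On $M$ we have
\[
|x_1+1|^2\ge|x_1|^2+|x_2|^2+1=|x|^2\ge\tfrac12(1+|x|^2),
\]
so $(\star)$ holds with the hyperplane $\{x_1+1=0\}$. Here
$W=\{x_3=1,\ \psi<0\}$. But $W\cup\{x_3=0\}$ is also a smooth subvariety of $\Om$
with boundary $M$. Thus the proviso in the uniqueness statement of
Theorem~\ref{main} cannot be dropped.
\end{example}

\end{document}
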